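# Ulrich bundles and lines: a short proof of the Lopez–Sierra theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lopez and Sierra proved that ampleness and very ampleness of an Ulrich bundle, and of its determinant, can be tested on lines. They also proved that the fibres of the two maps defined by the bundle are linear spaces. We derive both theorems from one observation. On the ambient projective space the bundle is the cokernel of a matrix $A$ of linear forms, and the fibre over a point $q$ is the scheme $qA=0$. The proof works in every characteristic, and extends to all $0$-regular bundles on arbitrary projective schemes.

## 1. Introduction

We work over an algebraically closed field $k$. Projective bundles and Grassmannians parametrize quotients, and $G_s(V)$ is the Grassmannian of $s$-dimensional quotients of a vector space $V$. Fibres are scheme-theoretic fibres over closed points.

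Let $X\subseteq\mathbb P^N$ be a smooth irreducible variety of dimension $n$ and degree $d$. Let $E$ be an *Ulrich bundle* of rank $r\ge1$ on $X$, that is,
$$H^i(E(-p))=0\qquad\text{for all } i\ge 0 \text{ and } 1\le p\le n .$$
The space $V=H^0(E)$ generates $E$, so there are morphisms
$$\varphi_E:\mathbb P(E)\to\mathbb P(V),\qquad \Phi_E:X\to G_r(V).$$
For a nef line bundle $D$, put $\nu(D)=\max\{j: D^j\neq0\}$, and put $\nu(E)=\nu(\mathcal O_{\mathbb P(E)}(1))$.

We prove the two main theorems of Lopez and Sierra.

**Theorem A** ([LS, Theorem 1]). *The following are equivalent:*

- (i) *$E$ is very ample, that is, $\varphi_E$ is an embedding;*
- (ii) *$E$ is ample;*
- (iii) *$E|_L$ is ample for every line $L\subseteq X$.*

*The following are also equivalent:*

- (iv) *$\Phi_E$ is an embedding;*
- (v) *$\det E$ is very ample;*
- (vi) *$\det E$ is ample;*
- (vii) *$E|_L$ is nontrivial for every line $L\subseteq X$.*

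Conditions (iii) and (vii) hold vacuously if $X$ contains no line.

**Theorem B** ([LS, Theorem 2]). *We have $\dim V=rd$. Every nonempty fibre of $\Phi_E$ is a linear subspace of $\mathbb P^N$ of dimension at least $n-\nu(\det E)$. Every nonempty fibre of $\varphi_E$ projects isomorphically onto a linear subspace of $\mathbb P^N$ contained in $X$, of dimension at least $n+r-1-\nu(E)$.*

### Previous work

Lopez [Lo] showed that $E$ is big if $X$ is not covered by lines, and that $\det E$ is ample if $X$ contains no line. Theorems A and B were then proved in [LS] by separating subschemes $Z$ of length two. That proof has the following steps.

1. The Ulrich vanishings are propagated by induction to linear sections of $X$.
2. If the line spanned by $Z$ is not in $X$, then $Z$ is separated using a zero-dimensional linear section through it.
3. If a line $L$ lies in $X$, then $H^0(E)\to H^0(E|_L)$ is shown to be onto. This uses a reducible curve section $C\cup L$ and three exact sequences.
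4. The implications (iii)$\Rightarrow$(i) and (vii)$\Rightarrow$(iv) each get their own case analysis.
5. The fibres of each map are shown to contain their secant and tangent lines. For $\varphi_E$ this uses the geometry of rational normal scrolls.

Buttinelli [Bu, Theorem 4] extended (i)–(iii) to certain ample and free polarizations, again through separation properties. Lopez–Raychaudhury [LR] and Lopez–Takahashi [LT] take Theorem B as an input. The proof in [LS] is the simplest earlier proof that I know.

### What is new

The contribution is the proof. We write down the equations of the fibres, for both maps at once, and they are linear (Proposition 2). This gives Theorem B, including the scheme structure. Theorem A follows because a nonempty linear space is a reduced point or contains a line.

None of steps 1–5 is needed. There is no induction and no restriction to linear sections, and we do not use the splitting of bundles on $\mathbb P^1$. Beyond the textbook facts in §2, the proof consists of one long exact sequence and the universal property of a cokernel. It also gives a more general statement, recorded in §4.

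Two ingredients are known. Ulrich sheaves have linear resolutions, by Eisenbud–Schreyer [ES, Proposition 2.1]. We need only the first step of the resolution, and we prove it in Lemma 1 by the usual regularity argument. The idea of reading fibres off the rows of a syzygy matrix comes from the study of rational maps defined by homogeneous ideals; see Hulek–Katz–Schreyer [HKS], Vermeire [V], and especially the row ideals of Eisenbud–Ulrich [EU]. To my knowledge it has not been applied to Theorems A and B.

## 2. Standard facts and notation

A coherent sheaf $F$ on $\mathbb P^N$ is *$0$-regular* if $H^i(F(-i))=0$ for all $i\geq1$. We use three textbook facts, all of which are also used in [LS].

**(M)** A $0$-regular sheaf is globally generated and has no higher cohomology ([M, Lecture 14], [La, §1.8]).

**(C)** A morphism from a projective scheme to a projective space is a closed embedding if it is injective on closed points and on tangent vectors [H, II.7.3]. This condition says that each nonempty fibre is one reduced point. By the Plücker embedding, the same criterion holds for morphisms to a Grassmannian.

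**(D)** If $g:Y\to\mathbb P^M$ is a morphism from an irreducible projective variety, then $\dim g(Y)=\nu(g^*\mathcal O(1))$. Hence, by the theorem on fibre dimension, every nonempty fibre has dimension at least $\dim Y-\nu(g^*\mathcal O(1))$.

We regard sheaves on $X$ as sheaves on $\mathbb P^N$. An Ulrich bundle is $0$-regular: $H^i(E(-i))$ vanishes by definition for $1\le i\le n$, and for dimension reasons for $i>n$.

To treat both maps together, fix $1\le s\le r$ and let $\pi:G_s(E)\to X$ be the Grassmann bundle. A morphism $T\to G_s(E)$ is a morphism $f:T\to X$ together with a locally free quotient of $f^*E$ of rank $s$. Composing this quotient with the surjection $V\otimes\mathcal O_T\to f^*E$ defines
$$\varphi_s:G_s(E)\longrightarrow G_s(V).$$
For $s=1$ we have $G_1(E)=\mathbb P(E)$ and $\varphi_1=\varphi_E$. For $s=r$ we have $G_r(E)=X$ and $\varphi_r=\Phi_E$. The Plücker line bundle pulls back to $\mathcal O_{\mathbb P(E)}(1)$ in the first case and to $\det E$ in the second.

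## 3. The proof

**Lemma 1.** *There is an exact sequence*
$$\mathcal O_{\mathbb P^N}(-1)^{\oplus m}\xrightarrow{\ A\ }V\otimes\mathcal O_{\mathbb P^N}\longrightarrow E\longrightarrow0 \tag{1}$$
*in which the second map is evaluation of sections.*

*Proof.* Evaluation is onto by (M). Let $K$ be its kernel on $\mathbb P^N$, and let $i\ge1$. Since $H^i(\mathcal O_{\mathbb P^N}(1-i))=0$, there is an exact sequence
$$V\otimes H^{i-1}(\mathcal O_{\mathbb P^N}(1-i))\to H^{i-1}(E(1-i))\to H^i(K(1-i))\to0 .$$
For $i=1$ the first map is the identity of $V$. For $i\ge2$ the middle term is zero, because $E$ is $0$-regular. Thus $K(1)$ is $0$-regular, and so globally generated by (M). This gives a surjection $\mathcal O_{\mathbb P^N}(-1)^{\oplus m}\to K$. $\square$

Represent a point $[q]\in G_s(V)$ by a surjection $q:V\to k^s$. Then $qA$ is an $s\times m$ matrix of linear forms. Its zero scheme
$$\Pi_q=\{qA=0\}\subseteq\mathbb P^N$$
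is therefore a reduced linear subspace, possibly empty.

**Proposition 2.** *The linear space $\Pi_q$ lies in $X$, and there is a surjection $E|_{\Pi_q}\to\mathcal O_{\Pi_q}^{\oplus s}$. The projection $\pi$ maps the fibre $\varphi_s^{-1}([q])$ isomorphically onto $\Pi_q$.*

*Proof.* Let $f:T\to\mathbb P^N$ be any morphism of $k$-schemes, and let $q_T:V\otimes\mathcal O_T\to\mathcal O_T^{\oplus s}$ be the surjection given by $q$. Pullback is right exact, so $f^*E=\operatorname{coker}(f^*A)$. Hence
$$q_T\text{ factors through }f^*E\iff f^*(qA)=0\iff f\text{ factors through }\Pi_q. \tag{2}$$

Taking $T=\Pi_q$ gives the surjection $E|_{\Pi_q}\to\mathcal O_{\Pi_q}^{\oplus s}$. The ideal sheaf of $X$ annihilates $E$, so it annihilates $\mathcal O_{\Pi_q}$. That is, $\Pi_q\subseteq X$.

By the definition of $\varphi_s$, a morphism $T\to\varphi_s^{-1}([q])$ is a morphism $f:T\to X$ together with a factorization of $q_T$ through $f^*E$. Such a factorization is unique if it exists, since $V\otimes\mathcal O_T\to f^*E$ is onto. By (2), it exists exactly when $f$ factors through $\Pi_q$. So $\pi$ identifies the $T$-points of the fibre with those of $\Pi_q$ for every $T$, and is an isomorphism between the two schemes. $\square$

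**Proof of Theorem A.** The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) and (v)$\Rightarrow$(vi)$\Rightarrow$(vii) are immediate. Also (iv)$\Rightarrow$(v), because $\det E$ is the pullback of the Plücker bundle.

Suppose that $\varphi_s$ is not an embedding. By (C) and Proposition 2, some $\Pi_q$ is neither empty nor a reduced point. Being a linear space, it contains a line $L$. By Proposition 2, $L\subseteq X$ and there is a surjection
$$E|_L\longrightarrow\mathcal O_L^{\oplus s}.$$
If $s=1$, then $E|_L$ has a trivial quotient and is not ample. This proves (iii)$\Rightarrow$(i). If $s=r$, the surjection is an isomorphism and $E|_L$ is trivial. This proves (vii)$\Rightarrow$(iv). $\square$

**Proof of Theorem B.** The description of the fibres is Proposition 2 for $s=r$ and $s=1$. The dimension bounds are (D) for $Y=X$ and for $Y=\mathbb P(E)$, which has dimension $n+r-1$.

The equality $\dim V=rd$ is the usual count. The polynomial $\chi(E(t))$ has leading term $rd\,t^n/n!$ and vanishes at $t=-1,\dots,-n$. It therefore equals $rd\binom{t+n}{n}$, and $\dim V=\chi(E)=rd$ by (M). $\square$

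**Example.** On the quadric $x_0x_3=x_1x_2$ in $\mathbb P^3$, the cokernel of
$$A=\begin{pmatrix}x_0&x_1\\x_2&x_3\end{pmatrix}$$
is an Ulrich line bundle. The fibre over $q=(a,b)$ is the line $ax_0+bx_2=ax_1+bx_3=0$. These lines form one of the two rulings.

## 4. A more general statement

This section is not needed for Theorems A and B. Lemma 1 used only $0$-regularity, and Proposition 2 used only the presentation (1). Neither used any property of the scheme $X$. The two halves of Theorem A are thus the cases $s=1$ and $s=r$ of the following result.

**Theorem C.** *Let $X\subseteq\mathbb P^N$ be any closed subscheme. Let $E$ be a vector bundle of rank $r$ on $X$ with a presentation (1), for some finite-dimensional vector space $V$. For example, $E$ may be any $0$-regular bundle, with $V=H^0(E)$. Let $1\le s\le r$.*

*Then every nonempty fibre of $\varphi_s$ projects isomorphically onto a linear subspace of $\mathbb P^N$ contained in $X$, and the following are equivalent:*

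- (a) *$\varphi_s$ is an embedding;*
- (b) *$\bigwedge^sE$ is very ample;*
- (c) *$\bigwedge^sE$ is ample;*
- (d) *there is no line $L\subseteq X$ with a surjection $E|_L\to\mathcal O_L^{\oplus s}$.*

*Proof.* The proofs in §3 give the statement on fibres and (d)$\Rightarrow$(a) without change. The implication (b)$\Rightarrow$(c) is immediate.

Suppose that (d) fails for a line $L$. The composite $V\otimes\mathcal O_L\to E|_L\to\mathcal O_L^{\oplus s}$ is given by a constant surjection $q$. By (2) we have $L\subseteq\Pi_q$, so (a) fails. Moreover $\bigwedge^sE|_L$ surjects onto $\mathcal O_L$, so (c) fails.

It remains to prove (d)$\Rightarrow$(b). On a line $L\subseteq X$, write $E|_L=\bigoplus\mathcal O_L(a_i)$, where all $a_i\ge0$ by global generation. By (d), fewer than $s$ of the $a_i$ are zero. So $\bigwedge^sE|_L$ is a sum of line bundles of positive degree, and has no quotient $\mathcal O_L$. Taking exterior powers in (1) gives the presentation
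$$\mathcal O_{\mathbb P^N}(-1)^{\oplus m}\otimes\textstyle\bigwedge^{s-1}V\longrightarrow\bigwedge^sV\otimes\mathcal O_{\mathbb P^N}\longrightarrow\bigwedge^sE\longrightarrow0,$$
whose first map is $w\otimes\omega\mapsto Aw\wedge\omega$. This is again of the form (1). We may therefore apply (d)$\Rightarrow$(a) to rank-one quotients of $\bigwedge^sE$. It shows that $\mathbb P(\bigwedge^sE)\to\mathbb P(\bigwedge^sV)$ is an embedding, so $\bigwedge^sE$ is very ample. $\square$

## References

[Bu] V. Buttinelli, *Positivity of Ulrich bundles in the ample and free case*, arXiv:2403.03139.

[ES] D. Eisenbud and F.-O. Schreyer, with an appendix by J. Weyman, *Resultants and Chow forms via exterior syzygies*, J. Amer. Math. Soc. 16 (2003), 537–579.

[EU] D. Eisenbud and B. Ulrich, *Row ideals and fibers of morphisms*, arXiv:0705.3931.

[H] R. Hartshorne, *Algebraic Geometry*, Graduate Texts in Mathematics 52, Springer, 1977.

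[HKS] K. Hulek, S. Katz and F.-O. Schreyer, *Cremona transformations and syzygies*, Math. Z. 209 (1992), 419–443.

[La] R. Lazarsfeld, *Positivity in Algebraic Geometry I*, Springer, 2004.

[Lo] A. F. Lopez, *On the positivity of the first Chern class of an Ulrich vector bundle*, arXiv:2008.07313.

[LR] A. F. Lopez and D. Raychaudhury, *On partially ample Ulrich bundles*, arXiv:2403.18928.

[LS] A. F. Lopez and J. C. Sierra, *A geometrical view of Ulrich vector bundles*, arXiv:2105.05979.

[LT] A. F. Lopez and Y. Takahashi, *On the classification of non-big Ulrich bundles on varieties with Picard number one*, arXiv:2611.38837.

[M] D. Mumford, *Lectures on Curves on an Algebraic Surface*, Annals of Mathematics Studies 59, Princeton University Press, 1966.

[V] P. Vermeire, *Some results on secant varieties leading to a geometric flip construction*, Compositio Math. 125 (2001), 263–282.
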